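\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}\newcommand{\adj}{\operatorname{adj}}

\title{Superexponentially many connected digraphs are strongly determined by the Hermitian spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is strongly determined by its Hermitian spectrum (SHDS) if every digraph with the same Hermitian spectrum is isomorphic to it. The connected SHDS digraphs of Wissing and Van Dam have rank $4$, and there are fewer than $n/3$ of them on $n$ vertices. We show that the number of connected SHDS digraphs on $n$ vertices is $2^{\Theta(n^2)}$. This remains true if an arbitrary fixed digraph is prescribed as an induced subdigraph. The construction attaches large cliques, by means of long paths, to a dense graph whose vertex lattice is generated by a bounded number of vectors. A simpler version of the argument yields $2^{\Theta(n^2)}$ connected undirected graphs that are determined by the adjacency spectrum, which improves the exponential bound of Koval and Kwan.

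\medskip\noindent\textit{Keywords:} Hermitian adjacency matrix, Spectra of digraphs, Cospectral digraphs, Spectral characterization
\end{abstract}

\section{Introduction}
Which graphs are determined by their eigenvalues is one of the central questions of spectral graph theory \cite{vdh}. Haemers conjectured that almost all graphs are, yet examples are hard to certify. The best lower bound on their number is $e^{cn}$, due to Koval and Kwan \cite{kk}. More is known if the spectrum of the complement is given as well. Building on the arithmetic method of Wang and Xu \cite{wx}, Xiang \cite{xiang} recently proved that almost all graphs are determined by this generalized spectrum.

For digraphs, the question is usually asked for the Hermitian adjacency matrix of Liu and Li \cite{ll} and Guo and Mohar \cite{gm}. Its spectrum is preserved by switching and by reversal of all arcs, so that most results determine a digraph only up to these operations; see Mohar \cite{mohar} and Akbari et al.\ \cite{akbari}. Determination up to isomorphism is much more demanding. In particular, it requires the digraph to be self-converse, and almost no digraphs are \cite{wissing}. Wang, Qiu, Qian and Wang \cite{wqqw} have studied this strong notion for the generalized Hermitian spectrum.

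For the Hermitian spectrum alone, Wissing and Van Dam \cite{wvd} found the first infinite family of connected digraphs that are strongly determined (SHDS). They proved that a twin expansion of the negative tetrahedron is SHDS if and only if at least three of its four parts have equal size. This gives fewer than $n/3$ connected examples of order $n$, all of rank $4$. We are not aware of any superpolynomial lower bound in the literature.

Our main result, Theorem \ref{thm:main}, states that for every digraph $F$ and all large $n$, there are at least $2^{c_Fn^2}$ connected SHDS digraphs of order $n$ that contain $F$ as an induced subdigraph, where $c_F>0$. As there are only $2^{O(n^2)}$ digraphs, this is best possible up to the constant in the exponent. It also shows that no induced subdigraph is an obstruction to being SHDS. In Theorem \ref{thm:graphs}, we obtain a bound of the same shape for undirected graphs and the ordinary adjacency spectrum.

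The proof has three stages. First, the product of the nonzero eigenvalues of $H+I$ forces any cospectral mate to contain certain large cliques. Next, the eigenvalue that belongs to such a clique forces a long path to be attached to it. Finally, these paths allow us to read off the numbers of walks between a few vertex sets in the remainder of the digraph, and these numbers determine the remainder.

Several ingredients have precedents. Koval and Kwan \cite{kk} also exploit a product of nonzero eigenvalues, and explore a long cycle step by step. Recovering a graph from the lattice that is spanned by its walk vectors is the idea of Wang and Xu \cite{wx}; Lvov and Van Werde \cite{lvw} and Xiang \cite{xiang} study this lattice as a $\Z[x]$-module. In Section \ref{sec:cores} we use vertex exposure as in Costello, Tao and Vu \cite{ctv}, and a Fourier estimate in the style of Hal\'asz \cite{halasz}. None of the theorems of these papers is needed below.

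\section{Preliminaries}
\subsection{Terminology and notation}
Digraphs have no loops, and a \textit{digon} is a pair of opposite arcs. The Hermitian $H$ of a digraph has $H_{uw}=1$ if $uw$ is a digon, $H_{uw}=i=-H_{wu}$ if $u\to w$ is an arc that is not in a digon, and zeros elsewhere.

\begin{definition}\cite{wvd}
A digraph is \textit{SHDS} if it is isomorphic to every digraph whose Hermitian has the same spectrum.
\end{definition}

We identify vertices with standard basis vectors, and write $\ip{u}{w}=w^*u$ and $\chi_A(\mu)=\det(\mu-A)$. The \textit{units} are $\pm1,\pm i$. A vector is \textit{simple} if its nonzero entries are units, and a \textit{vertex vector} is a unit multiple of a vertex. A \textit{gain matrix} is a Hermitian matrix with zero diagonal and simple columns. Thus, the Hermitians of digraphs are the gain matrices without entries $-1$. \textit{Switching} is conjugation by a diagonal matrix of units, and a unitary matrix is \textit{monomial} if its columns are vertex vectors. The \textit{compression} of an operator to a subspace is its restriction followed by orthogonal projection.

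\subsection{Known results}
Besides eigenvalue interlacing and Weyl's perturbation inequality, we use the following standard facts \cite{hj}.

\begin{lemma}\label{lem:standard}
Let $A$ and $A'$ be Hermitian matrices.
\begin{enumerate}[label=(\roman*)]
\item If $A$ has rank $r$, then the product of its nonzero eigenvalues is the sum of its principal $r\times r$ minors. Such a minor is nonzero if and only if the corresponding columns of $A$ are independent, and all nonzero ones have the same sign.
\item If $A$ and $A'$ are cospectral and $\ip{A^su}{u}=\ip{A'^su'}{u'}$ for all $s\ge0$, then there is a unitary $U$ with $UA=A'U$ and $Uu=u'$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:odl}\cite{odl}
Over any field, a uniformly random $(0,1)$-vector is orthogonal to a given $d$-dimensional subspace with probability at most $2^{-d}$.
\end{lemma}

\subsection{Mirror pairs and tails}
Our digraphs consist of \textit{plain} vertices, among which there are only digons, and of \textit{pairs} $\{x,\bar x\}$. We refer to such a pair as $x$, and put
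\[ g_x=x+\bar x,\qquad f_x=i(x-\bar x). \]
The \textit{pattern} of a plain vertex is the restriction of its column to the vertices in pairs. It will be a sum with at most one term per pair $x$, that term being $g_x$ (two digons) or $\pm f_x$ (two arcs).

Two pairs $x,w$ are \textit{matched} if $xw$ and $\bar x\bar w$ are digons. They are \textit{crossed} if, in addition, there are arcs $x\to\bar w$ and $w\to\bar x$. The corresponding blocks of $H$ are, respectively,
\begin{equation}\label{eq:blocks}
\tfrac12(g_xg_w^*+f_xf_w^*)\qquad\text{and}\qquad \tfrac12(g_x+f_x)(g_w+f_w)^*.
\end{equation}
A \textit{tail} at a vertex $x$ consists of two new vertices $\dot x,\ddot x$ and the digons $x\dot x$ and $\dot x\ddot x$.

\section{Graphs that are generated by few vectors}\label{sec:cores}
The many digraphs in our family differ in a dense undirected part, for which we need the following property.

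\begin{definition}
A graph of order $s$ with adjacency matrix $A$ is \textit{generated} by $b_1,\dots,b_\ell$ if the vectors $A^tb_j$, $t\ge0$, span $\Z^s$ over $\Z$.
\end{definition}

\begin{proposition}\label{prop:cores}
There is a constant $\ell_0$ such that, for large $m$, at least $2^{\binom m2-m}$ graphs on $\{1,\dots,m\}$ are generated by $\ell_0$ $(0,1)$-vectors.
\end{proposition}

A \textit{place} is a pair $\pi=(\K,g)$, where $\K$ is $\Q$ or some $\F_p$, and $g\in\K[\mu]$ is monic and irreducible. We call it \textit{rational} or \textit{finite} accordingly. Let $U_\pi=\ker g(A)\subseteq\K^s$, and let $\nu_\pi$ be the nullity of $A-\lambda$ for a root $\lambda$ of $g$, so that $\dim U_\pi=\nu_\pi\deg g$. Given integer vectors $b_j$, the \textit{defect} at $\pi$ is the space of vectors in $U_\pi$ that are orthogonal to all $A^tb_j$.

The annihilator of the $A^tb_j$ in $\K^s$ is $A$-invariant. Hence, their span has finite index in $\Z^s$ if and only if all rational defects vanish, and equals $\Z^s$ if and only if all finite defects vanish. If the index is finite and the entries of the $b_j$ lie in $\{0,\dots,s\}$, then the index is at most $s^{s(s+1)}\le2^{s^3}$ by Hadamard's inequality. In that case,
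\begin{equation}\label{eq:few}
\text{at most $s^3$ places have a nonzero defect.}
\end{equation}
The criterion also shows that tails do no harm.

\begin{lemma}\label{lem:tails}
If $G$ is generated by $b_1,\dots,b_\ell$, then so is the graph $G^*$ that is obtained by attaching a tail at every vertex.
\end{lemma}
\begin{proof}
Let $(u,\dot u,\ddot u)$ be an eigenvector of $G^*$ over some field that is orthogonal to all $b_j$. Then $\dot u=\lambda\ddot u$, $u=(\lambda^2-1)\ddot u$ and $Au+\dot u=\lambda u$. If $\lambda^2\neq1$, then $Au$ is a multiple of $u$, so $u=0$. If $\lambda^2=1$, then $u=0$ as well. It follows that $\dot u=\ddot u=0$, a contradiction.
\end{proof}

Call a graph of order $s$ \textit{spread} if, over every field, there is no $u\neq0$ such that both $u$ and $Au$ have at most $\sqrt s$ nonzero entries.

\begin{lemma}\label{lem:spread}
For large $s$, a uniformly random graph of order $s$ fails to be spread with probability at most $e^{-s/10}$.
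\end{lemma}
\begin{proof}
Let $w=\lfloor\sqrt s\rfloor$. If the graph is not spread, there are sets $I\subset J$ of sizes $w$ and $2w$ such that the rows outside $J$, restricted to the columns $I$, do not span $\Z^I$. Reveal these independent rows one at a time. As long as their span is a proper subgroup, the next row has probability at least $1/2$ to increase the rank or, if the rank is $w$, to decrease the index. As the first finite index is at most $w!$, it suffices that this happens $w+\log_2w!=o(s)$ times. By Hoeffding's inequality, the failure probability is at most $e^{-(s-2w)/8}$. There are at most $s^{2w}$ choices for $I$ and $J$.
\end{proof}

\begin{lemma}\label{lem:anti}
Let $A$ be spread, of large order $s$, and let $U\subseteq\K^s$ be $A$-invariant of dimension $d\geq1$. Put $\theta=\min(p,s^{1/8})$, with $p=\infty$ if $\K=\Q$. A uniformly random $(0,1)$-vector $b$ is orthogonal to $U$ with probability at most $\max(\theta^{-d/4},s^{-\log_2s})$.
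\end{lemma}
\begin{proof}
The rational case follows by reducing $U\cap\Z^s$ modulo a prime $p>s$. By Lemma \ref{lem:odl}, we may assume that $\theta>16$ and $d<(\log_2s)^2$.

Let $e=\lfloor\sqrt s/d\rfloor$. Choose $J_1,\dots,J_e$ successively, each as a maximal set of unused coordinates that are independent as functionals on $U$. Let $U_0$ consist of the vectors in $U$ that vanish on $J_e$. These are supported on $J_1\cup\dots\cup J_{e-1}$. Since $A$ is spread, it maps $U_0$ injectively into $U/U_0$. Thus, a complement $U'$ of $U_0$ has dimension $d'\ge d/2$.

A vector in $U$ that vanishes on some $J_t$ lies in $U_0$, so each $J_t$ contains $d'$ coordinates onto which $U'$ projects bijectively. Fourier inversion and H\"older's inequality now give
\[ \Pr(b\perp U')\le\mathop{\mathbb E}_{u\in U'}\prod_j\Big|\cos\frac{\pi u_j}p\Big|
\le\Big(\frac1p\sum_{t\in\F_p}\Big|\cos\frac{\pi t}p\Big|^e\Big)^{d'}
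\le\Big(\frac1p+\frac1{\sqrt e}\Big)^{d'}\le\Big(\frac2\theta\Big)^{d/2}\le\theta^{-d/4}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cores}]
Let $\ell$ be a large constant and $s_0=2^{\ell/4}$. There are at most $p^d$ places of degree $d$ over $\F_p$. Hence, for $s\ge s_0$ and any set of at most $2s^3$ places,
\begin{equation}\label{eq:union}
\sum_\pi\max\big(\theta^{-\ell\deg g/4},s^{-\log_2s}\big)\le\sum_{q\ge2}q^{1-\ell/4}+2s^3\big(s^{-\ell/32}+s^{-\log_2s}\big)\le0.01 .
\end{equation}
Call a graph on $\{1,\dots,s\}$ \textit{good} if $\nu_\pi\le\ell$ at rational places, $\nu_\pi\le\ell+1$ at finite places, and, in case $s\ge s_0$, it is spread.

The space $\Q^s$ of a good graph is generated by $\ell$ vectors. This is the nonvanishing of a polynomial of degree $s$ in their entries, so these may be taken in $\{0,\dots,s\}$. Every place with $\nu_\pi=\ell+1$ then has a nonzero defect. By \eqref{eq:few}, at most $s+s^3$ places attain their bound on $\nu_\pi$.

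Add a vertex with random neighborhood $b$. This increases $\nu_\pi$ by at most one, and decreases it unless $b\perp U_\pi$. Thus, the bounds on $\nu_\pi$ persist with probability at least $0.99$. For $s\ge s_0$ this follows from Lemma \ref{lem:anti} and \eqref{eq:union}, and for $s<s_0$ from Lemma \ref{lem:odl} and $2s_0^32^{-\ell}\le0.01$. The fraction $\rho_s$ of good graphs therefore satisfies $\rho_{s+1}\ge0.99\rho_s-e^{-(s+1)/10}$, where the last term is absent if $s+1<s_0$. By induction, $\rho_s\ge0.98^s\geq 2^{-s}$.

Finally, take a good graph of order $m\ge s_0$. A nonzero defect is $A$-invariant of dimension at least $\deg g$. By Lemma \ref{lem:anti} and \eqref{eq:union}, one can therefore add $\ell$ $(0,1)$-vectors that simultaneously shrink any $2m^3$ given nonzero defects. After $\ell$ such rounds, all rational defects vanish. Then \eqref{eq:few} applies, and $\ell+1$ further rounds remove the finite defects. We may take $\ell_0=\ell(2\ell+1)$.
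\end{proof}

\section{The digraph $D$}\label{sec:D}
\subsection{Construction}
Fix a digraph $F$. Let $\eps>0$ be sufficiently small in terms of $F$, and let $n$ be sufficiently large in terms of $\eps$. Implied constants depend on $F$ only. Let $G$ be one of the graphs from Proposition \ref{prop:cores}, of order $m=\lfloor\eps n\rfloor$. We build a digraph $D$ of order $n$, with Hermitian $H$, in five steps.

\begin{enumerate}[label=(\roman*)]
\item \textit{Pairs.} The \textit{primary} pairs are $c$, $t$, $y$, and a pair $x$ for every vertex $x$ of $F$. Put $F$ on the vertices $x$ and its converse on the vertices $\bar x$. Cross $y$ with every other primary pair. Attach a tail at every vertex of a primary pair; the tails at $x$ and $\bar x$ form two further pairs $\dot x$ and $\ddot x$. Add a last pair $a$, matched with $c$, and the arcs
\[ a\to t,\quad \bar t\to\bar a,\quad y\to a,\quad y\to\bar a,\quad a\to\bar y,\quad\bar a\to\bar y. \]
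Put $v=g_t+f_c$. All remaining vertices are plain.

\item \textit{The core.} Let $S$ be a clique with one vertex for every pattern that contains some term $\pm f_x$, but not $\pm f_a$. Attach tails at all vertices of $S$ and of $G$, to obtain $S^*$ and $G^*$.

\item \textit{Ports.} Let $b_1,\dots,b_k$ be the indicator vectors of all subsets of $S^*$ of size $2$ or $3$, together with the $\ell_0$ generators of $G$, each enlarged by two fixed vertices of $S^*$. Note that $k$ depends only on $F$, and that $|b_j|^2\ge2$. Add an independent set $Z=\{z_1,\dots,z_k\}$, and join $z_j$ to the support of $b_j$.

\item \textit{Arms.} For $j=1,\dots,k$, add a clique $C_j$ of size $K_j$ and a path $q_{j,1},\dots,q_{j,L_j}$. Join $q_{j,1}$ to all of $C_j$, and $q_{j,L_j}$ to $z_j$.

\item \textit{The base arm.} Add a clique $C_0$ of size $K_0$ and a path $p_1,\dots,p_{L_0}$, and join $p_1$ to all of $C_0$. The vertices of $C_0$ have pattern $-f_a$, and $p_1$ has pattern $f_a+v$. All other plain vertices outside $S$ have pattern $v$.
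\end{enumerate}

Let $N_0$ be the number of vertices in (i)--(iii). For $j\ge1$, let $L_j$ be the least integer congruent to $1$ modulo $3$ with $L_j\ge5(N_0+L_1+\dots+L_{j-1})$. Let $L_0$ be the least multiple of $3$ with $L_0\ge5(N_0+L_1+\dots+L_k)$. Put $K_j=\lfloor n(100k)^{-j}\rfloor$ for $j\ge1$, and choose $K_0$ such that $D$ has order $n$. If we keep only one vertex of each clique $C_j$, then
\[ r=n-\sum_{j=0}^k(K_j-1)\le2L_0=O(\eps n) \]
vertices remain.

Let $\Lambda$ be the $\Z$-span of the plain vertices and all $g_x$ and $f_x$. Interchanging every $x$ with $\bar x$ maps $D$ to its converse. Hence, $H$ preserves the real span $\R\Lambda$, on which all inner products are real.

\subsection{Three properties of $D$}
The tails and the congruences serve to make a determinant as small as possible.

\begin{lemma}\label{lem:det}
The matrix $H+I$ has rank $r$, and the product of its nonzero eigenvalues is $\pm K_0K_1\cdots K_k$.
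\end{lemma}
\begin{proof}
The columns of $H+I$ that belong to a clique $C_j$ are equal. By Lemma \ref{lem:standard}(i), it suffices to show that the submatrix $M$ that keeps one vertex of each $C_j$ has determinant $\pm1$.

Call the vertices of $Z$, $S$, $G$ and the primary pairs \textit{anchors}, in this order. If $x$ has a tail, put $\psi_x=\dot x-\ddot x$. Let $\psi_{z_j}$ have entries $-1,1,0,-1,1,0,\dots,-1,1$ on the vertex of $C_j$ and $q_{j,1},\dots,q_{j,L_j}$; these sum to zero. For every anchor $x$, the vector $M\psi_x$ equals $x$ plus a combination of earlier anchors.

Replace the basis vectors $\ddot x$ and $q_{j,L_j}$ by the $\psi_x$. This change of basis is unimodular, and the $\psi_x$ pair only with the anchors, through a unitriangular matrix. So, up to sign, $\det M$ does not change if all anchors and all $\ddot x$ and $q_{j,L_j}$ are deleted.

What remains consists of isolated vertices, paths on $L_j\equiv1\pmod3$ vertices, and the base arm together with $a,\bar a$. The former contribute $\pm1$. Eliminating $a$ and $\bar a$ from the latter gives a tridiagonal matrix with diagonal $-1,-1,1,\dots,1$ and off-diagonal $3,1,\dots,1$. Its leading minors of order $s+1$ are $d_0=-1$, $d_1=-8$ and $d_s=d_{s-1}-d_{s-2}$. As $d_{s+3}=-d_s$, we find $d_{L_0}=\pm1$.
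\end{proof}

Next, we record in which sense the ports generate everything.

\begin{lemma}\label{lem:gen}
Let $\mathcal G$ be an additive subgroup of $\C^n$ that contains $v$, $f_a$ and all plain vertices outside $S^*\cup G^*$. Suppose that $Hw\in\mathcal G$ for every $w\in\mathcal G$ that is supported on $Z\cup S^*\cup G^*$. Then $\Lambda\subseteq\mathcal G$.
\end{lemma}
\begin{proof}
As $Hz_j=q_{j,L_j}+v+b_j$, all ports lie in $\mathcal G$. Taking differences, we obtain the vertices of $S^*$ and the generators of $G$. On integer vectors supported on $G^*$, the matrix $H$ acts as the adjacency matrix of $G^*$, up to integer combinations of $v$ and the $z_j$. By Lemma \ref{lem:tails}, all plain vertices lie in $\mathcal G$. Applying $H$ to the vertices of $S$ now yields their patterns, and hence all $g_x$ and $f_x$.
\end{proof}

Finally, $D$ admits no nontrivial switching.

\begin{lemma}\label{lem:rigid}
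Let $d_u$ be units such that $d_uH_{uw}\bar d_w\neq-1$ for all vertices $u,w$. Then all $d_u$ are equal.
\end{lemma}
\begin{proof}
Since $S$ is a clique, we may scale such that $d_s\in\{1,i\}$ for all $s\in S$. Let $x$ be a vertex in a pair other than $a$. As $H_{xs}$ ranges over $1,i,-i$, the forbidden value $-d_xH_{xs}$ of $d_s$ ranges over all units except $d_x$.

Let $x$ and $w$ lie in two different such pairs. If $d_x\neq1$ and $d_w\neq i$, then both $1$ and $i$ are forbidden for some $s\in S$, which is impossible. So $d_x=1$ or $d_w=i$, and likewise $d_w=1$ or $d_x=i$. This implies $d_x=d_w$, and we rescale such that the common value is $1$.

Every other vertex $u$ outside $C_0$ has both an in-arc and an out-arc to these vertices, so $d_u=\pm1$. It is also joined to them by a path of digons outside $C_0$, so $d_u=1$. The same argument, with $a$, $\bar a$ and $p_1$, applies to $C_0$.
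\end{proof}

\section{Reconstruction from the spectrum}\label{sec:rec}
Throughout this section, $H'$ is a gain matrix that is cospectral with $H$. We will show that $H'=QHQ^*$ for a monomial $Q$.

\subsection{The cliques}
We first describe the eigenvectors that belong to the cliques, in a form that can be used twice.

\begin{lemma}\label{lem:hub}
Let $T$ be a Hermitian operator on the orthogonal sum of some of the spaces $\C^{C_l}$ and a space $\mathcal R_0$. Suppose that $Tw=\mathbf 1_{C_l}-w+h_l$ for all $w\in C_l$, where $h_l\in\mathcal R_0$ and $|h_l|^2\le r$, and that the compression $T_0$ to $\mathcal R_0$ has norm at most $r$. Let $\lambda=K_j+O(\eps n)$ be an eigenvalue, and put
\[ \kappa_l=\frac{K_l}{\lambda+1-K_l},\qquad E=T_0+\sum_{l\neq j}\kappa_lh_lh_l^*. \]
Then $\|E\|=O(\eps n)$, and $\lambda$ is simple, with an eigenvector $\Xi$ that equals $1$ on $C_j$. Its component $\xi$ in $\mathcal R_0$ satisfies
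\[ (\lambda-E)\xi=K_jh_j,\qquad \lambda+1-K_j=\ip{\xi}{h_j}=(1+O(\eps))|h_j|^2, \]
and its value on $C_l$, $l\ne j$, is $\kappa_l\ip\xi{h_l}/K_l$.
\end{lemma}
\begin{proof}
An eigenvector is constant on each clique, since $\lambda\ne-1$. The equation on $C_l$ gives the stated value there. Substituting it yields $(\lambda-E)\xi=K_jh_j$ times the value on $C_j$. As $|\kappa_l|\le2$ for $l\neq j$, we have $\|E\|=O(r)$. Thus, $\lambda-E$ is invertible and the value on $C_j$ determines the eigenvector. The remaining claim is the equation on $C_j$.
\end{proof}

By Weyl's inequality, the $k+1$ largest eigenvalues of $H$ are $K_j+O(\eps n)$. A vertex of $C_j$ has at most five neighbors outside $C_j$, so by Lemma \ref{lem:hub}, the corresponding eigenvalues of $H+I$ are at most $K_j+6$.

\begin{lemma}\label{lem:cliques}
After switching and relabeling, $H'$ has mutually nonadjacent cliques $C_0,\dots,C_k$ of digons, of sizes $K_0,\dots,K_k$, on each of which the columns of $H'+I$ are equal.
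\end{lemma}
\begin{proof}
Let $M'=H'+I$ and $P=\prod_jK_j$. By Lemmas \ref{lem:standard}(i) and \ref{lem:det}, the columns of $M'$ contain at most $P$ bases of the column space. Let $N$ be the complement of one basis. Every independent subset of $N$ can be extended to a basis without using further elements of $N$, so $N$ has at most $P=O(n^{k+1})$ independent subsets.

Deleting at most $2r$ rows and the corresponding columns changes the large eigenvalues by $O(\sqrt\eps\,n)$. Thus, $M'[N]$ has $k+1$ eigenvalues of at least $K_k/2$. By the Cauchy--Binet formula,
\[ \sum_{I,J\subseteq N,\ |I|=|J|=k+1}|\det M'[I,J]|^2\ge(K_k/2)^{2k+2}. \]
The terms are bounded, so $N$ has $\Omega(n^{k+1})$ independent subsets $J$ of size $k+1$. It has at most $P$ independent subsets of size $k+2$. Hence, for some $J$, only $O(1)$ elements of $N$ lie outside the span of $J$.

Let $X$ be the set of all columns in the span of $J$; it misses at most $2r$ columns. Then $M'[X]$ has rank at most $k+1$ and has $k+1$ positive eigenvalues. It is therefore a Gram matrix of vectors of length one, whose inner products have modulus $0$ or $1$. After switching, it is a direct sum of $k+1$ all-ones blocks, of sizes $K'_j=K_j+O(\sqrt\eps\,n)$. Restriction to the rows in $X$ is injective on the span of $J$, so the full columns within a block are equal.

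Note that $\prod_jK_j'>P/2$. Modulo the span of $J$, the columns outside $X$ are nonzero, and every basis among them yields $\prod_jK'_j$ bases of $M'$. So there is only one such basis, which means that these columns are independent modulo $J$. Comparing ranks gives $\sum_jK'_j=\sum_jK_j$. Moreover, $P$ is an integer multiple of $\prod_jK'_j$ by Lemma \ref{lem:standard}(i), so $\prod_jK'_j=P$.

Finally, put $\delta_j=K'_j-K_j$. Interlacing gives $\delta_j\le6$, and hence $|\delta_j|\le6k$. If $j$ is the largest index with $\delta_j\ne0$, then $|\sum_l\delta_l/K_l|\ge1/(2K_j)$, because consecutive sizes have ratio at least $50k$. This contradicts $\prod_l(1+\delta_l/K_l)=1$ for large $n$.
\end{proof}

\subsection{The base arm}
Let $A$ and $A'$ be obtained from $H$ and $H'$ by deleting $C_0$. Let $u_0=p_1-f_a$ and $u_0'$ be the parts outside $C_0$ of the column of a vertex in $C_0$. Write $L=L_0$, and put $u_s=p_{s+1}-p_s$ for $1\le s<L$ and $u_L=-p_L$. The construction gives $Af_a=2p_1+v$, and therefore
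\begin{equation}\label{eq:chain}
u_1=(A+1)u_0,\qquad u_{s+1}=Au_s-u_{s-1}\quad(1\le s<L),\qquad v=Ap_L-p_{L-1}.
\end{equation}
In particular, $u_s=\pi_s(A)u_0$ for a monic $\pi_s\in\Z[\mu]$ of degree $s$.

\begin{lemma}\label{lem:base}
There is a unitary $U$ with $UA=A'U$ and $Uu_0=u_0'$. The vectors $Up_s$, $Uf_a$ and $Uv$ are simple and vanish on the cliques.
\end{lemma}
\begin{proof}
Let $w(\mu)=\ip{(\mu-A)^{-1}u_0}{u_0}$. Then
\begin{equation}\label{eq:base}
\chi_H=(\mu+1)^{K_0-1}\,\chi_A\cdot(\mu+1-K_0-K_0w),
\end{equation}
and likewise for $H'$, with $w'$. Put $N=n-K_0\le n/100$. The largest eigenvalue $\lambda\ge K_0-1$ exceeds $N\ge\|A\|,\|A'\|$, so $w(\lambda)=w'(\lambda)$.

Let $\nu$ be the spectral measure of $u_0'$ under $A'$, minus that of $u_0$ under $A$. Its moments are integers, and $\int(\lambda-\mu)^{-1}d\nu=0$. Suppose that its first nonzero moment $\delta$ has order $d\le2L$. Put $s=\lfloor d/2\rfloor$ and $f=\mu^{d-2s}\pi_s^2$. Since $(f(\lambda)-f(\mu))/(\lambda-\mu)$ has degree less than $d$, we have $\int f(\lambda-\mu)^{-1}d\nu=0$, and so
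\[ \delta=\int f\,d\nu=-\int\frac{\mu f}{\lambda-\mu}\,d\nu. \]
If $d$ is even, then $|u_s|^2\le3$ gives $|\delta|\le(6+|\delta|)N/(\lambda-N)$. If $d$ is odd, then $u_s'=\pi_s(A')u_0'$ is a Gaussian integer vector with $|u_s'|^2=|u_s|^2\le3$. The entries of $Au_s$ and $A'u_s'$ then have modulus at most $3$, and $|\delta|\le18N/(\lambda-N)$. Both bounds contradict $|\delta|\ge1$.

Hence, $w-w'=O(\mu^{-2L-2})$ as $\mu\to\infty$, and $\chi_{A'}/\chi_A=1+O(\mu^{-2L-3})$ by \eqref{eq:base}. After removing the common factor $\prod_{j\ge1}(\mu+1)^{K_j-1}$, both polynomials have degree $r-1<2L$. So they are equal, $w=w'$, and $U$ exists by Lemma \ref{lem:standard}(ii).

By \eqref{eq:chain}, each of $p_s$, $f_a$ and $v$ lies in $\Z[A]u_0$. Their images are therefore Gaussian integer vectors that are constant on the cliques, and hence zero there. The $Up_s$ have length one. Lastly, $Uf_a=Up_1-u_0'$ and $Uv=A'Up_L-Up_{L-1}$ are orthogonal to $Up_1$ and $Up_{L-1}$, respectively, so they arise from simple vectors by deleting one entry.
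\end{proof}

Let $\mathcal O$ be the span of the $p_s$, $f_a$ and $v$, and let $\mathcal R$ be its orthogonal complement in the domain of $A$. Let $T$ be the compression of $A$ to $\mathcal R$, and let $\omega$ be the projection of $Av$ to $\mathcal R$. As $A$ maps the $p_s$ and $f_a$ into $\mathcal O$,
\[ Aw=Tw+\tfrac14\ip w\omega\,v\qquad(w\in\mathcal R). \]
Let $\mathcal R'$, $T'$, $\omega'$ and $v'$ be the images of these objects under $U$. The vector $v'$ has four unit entries, which yields the following observation.
\begin{itemize}
\item[$(*)$] If $w\in\mathcal R'$ is a vertex vector, then $\ip w{\omega'}=\ip{A'w}{v'}$ is a Gaussian integer of modulus at most $4$. If its modulus is $4$, then $T'w$ is simple.
\end{itemize}

\subsection{The other arms}
We have now separated $v$ from the rest of the digraph, and may follow the remaining paths one vertex at a time.

\begin{lemma}\label{lem:arms}
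After switching the cliques, $\omega'$ equals $4$ on $C_1,\dots,C_k$, and $\mathcal R'$ contains vertex vectors $q'_{j,s}$ and $z_j'$ with the following properties. The $q'_{j,s}$ are orthogonal to each other, to the $z_j'$ and to the cliques, and $\ip{q'_{j,s}}{\omega'}=4$. Moreover, $T'$ acts on the cliques and the $q'_{j,s}$ as $T$ acts on the cliques and the $q_{j,s}$, with $z'_j$ in place of $z_j$.
\end{lemma}
\begin{proof}
The operator $T$ has an eigenvalue $\lambda=K_j+O(\eps n)$. We apply Lemma \ref{lem:hub} to both $T$ and $T'$, and note that $h_j=q_{j,1}$. The parts of $\omega$ and $\omega'$ outside the cliques have length $O(\sqrt r)$. Since $\lambda$ is simple and $U$ maps $(T,\omega)$ to $(T',\omega')$,
\begin{equation}\label{eq:res}
|\ip{\Xi'}{\omega'}|/|\Xi'|=|\ip\Xi\omega|/|\Xi|.
\end{equation}
Lemma \ref{lem:hub} gives $|h_j'|^2=1+O(\eps)$. Hence, $|\Xi'|^2=K_j+O(1)$, and the cliques other than $C_j$ and the component $\xi'$ contribute $O(\sqrt r)$ to $\ip{\Xi'}{\omega'}$. Similarly, $|\Xi|^2=K_j+O(1)$ and $\ip\Xi\omega=4K_j+O(\sqrt r)$. By \eqref{eq:res} and $(*)$, the value of $\omega'$ on $C_j$ has modulus $4$, and we switch such that it equals $4$. Then $h_j'$ is simple, and thus a vertex vector $q'_{j,1}$. This holds for every $j$.

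Now fix $j$ and omit it from the notation, writing $q_{L_j+1}=z_j$ and $q_0'=0$. Let $s\le L_j+1$. Suppose that we have orthonormal vertex vectors $q_1',\dots,q_s'\in\mathcal R_0'$ such that, for $t<s$,
\[ q_t'\perp h_l'\ \ (l\neq j),\qquad \ip{q_t'}{\omega'}=4,\qquad T_0'q_t'=q_{t-1}'+q_{t+1}'. \]
Put $\xi_0=K_j$. The eigenvector equations determine $\xi_t=\ip{\xi'}{q_t'}$ for $t\le s$ recursively from $\xi_1=\lambda+1-K_j$, so these numbers are the same for $T$ and $T'$.

Write $E'q_s'=q_{s-1}'+\alpha'q_s'+\beta'$, with $\beta'\perp q_1',\dots,q_s'$, and let $E_s'$ be the compression of $E'$ to the orthogonal complement of $q_1',\dots,q_s'$. The component of $\xi'$ in that complement is $\xi_s(\lambda-E_s')^{-1}\beta'$. Therefore,
\begin{equation}\label{eq:step}
\lambda-\frac{\xi_{s-1}}{\xi_s}=\alpha'+\ip{(\lambda-E_s')^{-1}\beta'}{\beta'}=\alpha'+(1+O(\eps))\frac{|\beta'|^2}\lambda .
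\end{equation}
The same holds for $T$, with $\alpha=0$, and with $\beta=q_{s+1}$ or, if $s=L_j+1$, $\beta=b_j$. Both $|\beta|^2$ and $|\beta'|^2$ are $O(r)$. It follows that $0<\xi_s=O(1)$ and $\alpha'=O(\eps)$.

As $H'$ has zero diagonal, $\alpha'$ is the sum of the $\kappa_l$ over those $l\neq j$ for which $h_l'$ is parallel to $q_s'$. We have $\kappa_l<-1$ for $l<j$. The $\kappa_l$ with $l>j$ exceed a positive constant and sum to less than $1/2$. So a nonempty sum cannot be $O(\eps)$. Thus, $q_s'\perp h_l'$ for all $l\ne j$, and \eqref{eq:step} gives $|\beta'|^2=(1+O(\eps))|\beta|^2$.

The remaining components of $\xi$ and $\xi'$ have length $O(\xi_s\sqrt r/n)$, and they determine the values on the other cliques. Consequently,
\[ \ip{\Xi'}{\omega'}-\ip\Xi\omega=\big(\ip{q_s'}{\omega'}-4+O(\eps)\big)\xi_s,\qquad|\Xi'|^2-|\Xi|^2=O(\eps\xi_s^2/n). \]
Since $\ip\Xi\omega=4K_j+O(\sqrt r)$, equation \eqref{eq:res} yields $\re\ip{q_s'}{\omega'}=4+O(\eps)$. By $(*)$, we get $\ip{q_s'}{\omega'}=4$, and $\beta'$ is simple. If $s\le L_j$, then $\beta'$ is a vertex vector $q_{s+1}'$, and the induction continues. If $s=L_j+1$, then $\beta'$ has at least two nonzero entries, and we put $z_j'=q_s'$.

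Under $T'$, each $q'_{j,s}$ with $s\le L_j$ has exactly two neighbors, if a clique is counted as one, while $z_j'$ has at least three. So no $z_l'$ lies among these vertices. Following the path from any of them leads to exactly one clique, so different arms are disjoint.
\end{proof}

\subsection{The core}
Let $\mathcal Y$ be the orthogonal complement of the arms in $\mathcal R$; its dimension is at most $N_0$. Let $Y$ be the compression of $T$ to $\mathcal Y$, let $\omega_Y$ be the projection of $\omega$, and put
\[ W_{jl}(\mu)=\ip{(\mu-Y)^{-1}z_l}{z_j}. \]
Define $\mathcal Y'$, $Y'$, $\omega_Y'$ and $W'$ in the same way from the arms of Lemma \ref{lem:arms}.

For arm $j$, put $P_{-1}=K_j$, $P_0=\mu+1-K_j$ and $P_s=\mu P_{s-1}-P_{s-2}$. If $B$ is the adjacency matrix of the arm, then $\mu-B$ maps the vector with value $1$ on $C_j$ and $P_{s-1}$ on $q_{j,s}$ to $P_{L_j}q_{j,L_j}$. Hence, the entry of $(\mu-B)^{-1}q_{j,L_j}$ at $q_{j,L_j}$ and the sum of its entries are, respectively,
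\[ \phi_j=\frac{P_{L_j-1}}{P_{L_j}}\qquad\text{and}\qquad\eta_j=\frac{P_{-1}+\dots+P_{L_j-1}}{P_{L_j}}. \]
The arms are so long that these functions behave as independent variables.

\begin{lemma}\label{lem:indep}
There is no nontrivial linear relation among the products $\prod_j\tau_j$, with $\tau_j\in\{1,\phi_j,\eta_j\}$, whose coefficients are polynomials of degree at most $N_0$.
\end{lemma}
\begin{proof}
Clear denominators and treat the arms in order of decreasing length. It suffices to consider a single arm, with $L=L_j>2d+2$, and a relation
\[ \alpha P_L+\beta P_{L-1}+\gamma(P_{-1}+\dots+P_{L-1})=0 \]
with $\alpha,\beta,\gamma$ of degree at most $d$. The recurrence gives
\[ (\mu-2)(P_{-1}+\dots+P_{L-1})=P_L-P_{L-1}+(K_j-1)\mu-1. \]
Using $\mu P_s=P_{s+1}+P_{s-1}$, we find that $\gamma\cdot((K_j-1)\mu-1)$ is a linear combination of polynomials $P_s$ with $s\ge L-d-2$. These have distinct degrees $s+1>d+1$, so $\gamma=0$. As $P_L$ and $P_{L-1}$ are coprime, $\alpha=\beta=0$.
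\end{proof}

\begin{proposition}\label{prop:Q}
There is a unitary $Q$ with $H'=QHQ^*$ that maps $\Lambda$ into $\Z[i]^n$.
\end{proposition}
\begin{proof}
Let $\mu$ be real and large, and put $\Phi=\mu-Y-\sum_j\phi_jz_jz_j^*$. Eliminating the arms from $\chi_T=\chi_{T'}$ gives $\det\Phi=\det\Phi'$. By Lemma \ref{lem:indep}, we may compare coefficients as if the $\phi_j$ were indeterminates. The coefficients of $1$, $\phi_j$ and $\phi_j\phi_l$ give
\begin{equation}\label{eq:moduli}
\chi_{Y'}=\chi_Y,\qquad W'_{jj}=W_{jj},\qquad|W'_{jl}|=|W_{jl}|.
\end{equation}
Next, we eliminate the arms from $\ip{(\mu-T)^{-1}\omega}\omega=\ip{(\mu-T')^{-1}\omega'}{\omega'}$. With $\tilde\omega=\omega_Y+4\sum_j\eta_jz_j$, this yields
\[ \ip{\adj(\Phi)\tilde\omega}{\tilde\omega}=\ip{\adj(\Phi')\tilde\omega'}{\tilde\omega'}. \]
The terms with $\eta_j^2$ agree, since their coefficient is $-16\,\partial\det\Phi/\partial\phi_j$. As $\adj(\Phi)z_j$ does not depend on $\phi_j$, Lemma \ref{lem:indep} applies to the other terms. For $T$, all relevant inner products are real. The coefficients of $\eta_j\eta_l$, $\eta_j$ and $1$ thus give
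\begin{equation}\label{eq:real}
\re W'_{jl}=W_{jl},\qquad\re\ip{\omega_Y'}{Y'^sz_j'}=\ip{\omega_Y}{Y^sz_j}\quad(s\ge0),\qquad|\omega_Y'|=|\omega_Y|.
\end{equation}
Together with \eqref{eq:moduli}, this shows that $W'=W$.

Apply Lemma \ref{lem:gen} to the real span of the $Y^sz_j$, $v$, $f_a$ and the vertices of all arms. It follows that the $Y^sz_j$ span $\R\Lambda\cap\mathcal Y$ over $\R$, and hence $\mathcal Y$ over $\C$. Since $W=W'$, the assignment $Y^sz_j\mapsto Y'^sz_j'$ defines a unitary map $Q_Y:\mathcal Y\to\mathcal Y'$ with $Q_YY=Y'Q_Y$. As $\omega_Y$ is a real combination of the $Y^sz_j$, \eqref{eq:real} gives $\re\ip{\omega_Y'}{Q_Y\omega_Y}=|\omega_Y|^2=|\omega_Y'|^2$. So $Q_Y\omega_Y=\omega_Y'$.

Let $Q$ be the identity on the cliques, $U$ on $\mathcal O$ and $Q_Y$ on $\mathcal Y$, and let $Qq_{j,s}=q'_{j,s}$. By Lemmas \ref{lem:base} and \ref{lem:arms}, $Q$ is unitary, $Q\omega=\omega'$ and $QH=H'Q$. Finally, Lemma \ref{lem:gen} applies to the $H$-invariant group $Q^{-1}\Z[i]^n$.
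\end{proof}

It remains to recover the individual vertices of the pairs.

\begin{lemma}\label{lem:mono}
The matrix $Q$ is monomial.
\end{lemma}
\begin{proof}
Plain vertices are mapped to Gaussian integer vectors of length one, that is, to vertex vectors. The images of the $g_x$ and $f_x$ form an orthogonal basis on the remaining coordinates, and each has at most two nonzero entries.

The image of the pattern of a plain vertex is part of a column of $H'$, up to a unit, so it is simple. Comparing lengths, we see that the images of its terms are simple, with disjoint supports of size two. Every $g_x$ and $f_x$ occurs in a pattern. Hence, every remaining coordinate lies in exactly two supports, and these coincide by orthogonality.

Two vectors from different pairs occur together in a pattern of $S$, unless one of them is $f_a$. So $Qg_a$ shares its support with $Qf_a$, and then $Qg_x$ shares its support with $Qf_x$ for every $x$. Write
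\[ Qg_x=e_x+e_x',\qquad Qf_x=\zeta_x(e_x-e_x'), \]
where $e_x,e_x'$ are vertex vectors and $\zeta_x$ is a unit.

By \eqref{eq:blocks}, crossed pairs $x,w$ give entries of $H'$ of modulus $|1\pm\zeta_x||1\pm\zeta_w|/2$. If $\zeta_x$ is real, one of these exceeds $1$. So $\zeta_x=\pm i$ for all primary pairs. Matched pairs give entries of modulus $|1\pm\zeta_x\bar\zeta_w|/2$, so $\zeta_w=\pm i$ whenever $\zeta_x=\pm i$. This covers the tails and $a$. It follows that $Q$ maps $x=(g_x-if_x)/2$ and $\bar x=(g_x+if_x)/2$ to vertex vectors.
\end{proof}

\section{A superexponential family of connected SHDS digraphs}
We now have all ingredients for the main result.

\begin{theorem}\label{thm:main}
For every digraph $F$ there are $c_F>0$ and $n_F$ such that, for all $n\ge n_F$, there are at least $2^{c_Fn^2}$ pairwise nonisomorphic, strongly connected SHDS digraphs of order $n$ that contain $F$ as an induced subdigraph. In particular, the number of connected SHDS digraphs of order $n$ is $2^{\Theta(n^2)}$.
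\end{theorem}
\begin{proof}
The digraph $D$ of Section \ref{sec:D} contains $F$, and its digons form a connected spanning subgraph. Let $D'$ be cospectral with $D$. By Proposition \ref{prop:Q} and Lemma \ref{lem:mono}, the Hermitian of $D'$ is a switching of $H$, up to relabeling. It has no entry $-1$, so it equals $H$ by Lemma \ref{lem:rigid}. Thus, $D$ is SHDS.

The graphs $G$ of Proposition \ref{prop:cores} give distinct digraphs on the same set of $n$ labeled vertices. They therefore represent at least $2^{\binom m2-m}/n!\ge2^{\eps^2n^2/3}$ isomorphism classes. The total number of digraphs is at most $4^{\binom n2}$.
\end{proof}

These digraphs are far from having bounded rank, as $-1$ is an eigenvalue of multiplicity $n-O(\eps n)$.

\section{Closing remarks regarding undirected graphs}
The pairs and the base arm are only needed to deal with switching. Without them, we obtain an improvement of the bound $e^{cn}$ from \cite{kk}.

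\begin{theorem}\label{thm:graphs}
There is a $c>0$ such that, for all large $n$, at least $2^{cn^2}$ pairwise nonisomorphic connected graphs of order $n$ are determined by their adjacency spectrum.
\end{theorem}
\begin{proof}
Take $F$ to be a single vertex. Delete the pairs and the base arm from $D$, and enlarge $C_1$ to restore the order $n$. The result is a graph, with adjacency matrix $H$. It is connected, as every component of $G$ meets a generator. The proofs of Lemmas \ref{lem:det}, \ref{lem:gen} and \ref{lem:cliques} apply with the deleted objects omitted, and with $\Lambda=\Z^n$.

Let $H'$ be the adjacency matrix of a cospectral graph. Proportional columns of $H'+I$ are equal, so Lemma \ref{lem:cliques} requires no switching. Put $T=H$ and $T'=H'$. In Lemma \ref{lem:arms}, the vector $\omega'$ served only to show that $h_j'$ and $\beta'$ are simple, which is now automatic. So $H'$ has the same arms, and \eqref{eq:moduli} follows as before.

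Both $Y$ and $Y'$ are adjacency matrices of induced subgraphs, so $W$ and $W'$ are nonnegative for large $\mu$. Hence, \eqref{eq:moduli} already gives $W=W'$. As in Proposition \ref{prop:Q}, we obtain an orthogonal $Q$ with $H'=QHQ^\top$, which is integral by Lemma \ref{lem:gen}. It is thus a signed permutation matrix, and the graphs are isomorphic. The count is the same as in Theorem \ref{thm:main}.
\end{proof}

We have not determined the constant in the exponent, and the one that our proof provides is very small. An SHDS digraph is isomorphic to its converse, and a given permutation is such an isomorphism for at most $2^{\binom n2+n/2}$ labeled digraphs. So there are at most $2^{(1/2+o(1))n^2}$ SHDS digraphs of order $n$. Our method cannot reach this bound, since the arms must be longer than the core. Whether the bound is attained remains open, as does the stronger analogue of Haemers' conjecture that almost all self-converse digraphs are SHDS.

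\end{document}
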